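# Pebble minimization is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pebble transducers are nested two-way transducers that mark the positions from which they make calls. They compute the polyregular functions, and their number of pebbles measures the depth of recursion. A long-standing question asks whether this number can be minimized by an algorithm. We answer it negatively. For every $k\ge 9$, it is undecidable whether a $(k{+}1)$-pebble transducer is equivalent to a $k$-pebble transducer. The least number of pebbles cannot even be approximated: for every $\ell\ge 9$, no algorithm separates the functions that need at most $9$ pebbles from those that need more than $\ell$. Both results hold over binary alphabets, whereas the least number of pebbles is computable when the output is unary.

## 1 Introduction

Transducers are finite automata that write an output while reading their input. They model simple programs on words, and are restricted enough for many questions about these programs to be decidable. The basic example is the deterministic *two-way transducer*, which computes the *regular functions* [11]. Its outputs have at most linear length.

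**Pebble transducers.** Longer outputs are obtained by nesting [12, 19]. A $0$-pebble transducer is a two-way transducer. A $k$-pebble transducer is a two-way transducer that calls $(k{-}1)$-pebble transducers, marking its current position for the callee. It is thus a recursive program with $k{+}1$ reading heads, and its outputs have length $\mathcal O(n^{k+1})$. The functions obtained in this way are the *polyregular functions* [1]. We write $\mathrm{peb}(f)$ for the least number of pebbles needed to compute $f$.

**The minimization problem.** The central optimization question for this model is whether $\mathrm{peb}(f)$ can be computed. Douéneau-Tabot states it as open in [7] and [8]. Minimization is possible for marble transducers [9], blind transducers [8, 20], transducers that see only their last pebble [8], and transducers with unary output [7, 9]. The reason is the same in each case: $k$ pebbles suffice as soon as the output has length $\mathcal O(n^{k+1})$.

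Lhote [16] claimed this criterion for all polyregular functions. Bojańczyk [2] refuted it, by showing that functions of quadratic growth can need arbitrarily many pebbles. Shorter proofs were given by Kiefer, Nguyễn and Pradic [14]. The criterion does hold for $k=0$, where it makes the problem decidable [2]. For $k\ge1$, the counterexamples left open whether some other criterion could decide if $\mathrm{peb}(f)\le k$.

**Contributions.** We show that there is no such algorithm in general.

- For every $k\ge9$, one cannot decide whether a single pebble can be removed from a $(k{+}1)$-pebble transducer (Theorem 16).
- For every $\ell\ge9$, one cannot distinguish $\mathrm{peb}(f)\le 9$ from $\mathrm{peb}(f)>\ell$, even when $f$ has growth $\mathcal O(n^{10})$ (Theorem 17).

Hence $\mathrm{peb}(f)$ admits no approximation algorithm of any quality. Moreover, removing a pebble can increase the size of a transducer beyond every computable bound (Corollary 19). The cases $1\le k\le 8$ remain open.

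The proofs reduce from Hilbert's tenth problem. They rest on the following phenomenon. Suppose that the output is a list of items, each depending only on its rank and on global counts in the input. A transducer can enumerate the ranks in many ways, but only some of them allow it to print the items.

**Example 1.** On input $a^mb^n$, print $h(t)=t(n-m)+m^2$ letters and then $\#$, for $t=m+n-1,\dots,0$. A transducer can devote one item to each $b$, and then one item to each $a$. Indeed
$$h(m+n')=m(n-n')+nn' \qquad\text{and}\qquad h(m')=m'n+m(m-m'),$$
and both expressions count pairs of positions. With the $a$'s first, it would have to print $h(n)=n^2-mn+m^2$ letters. The negative coefficient makes this impossible, as we shall see. More generally, at $t=\gamma_am+\gamma_bn$ the coefficient of $mn$ is $\gamma_a-\gamma_b$. The function therefore imposes the inequality $\gamma_a\ge\gamma_b$ on the progress of the transducer.

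We impose polynomial inequalities in the same manner. They leave a transducer two options. It can enumerate pairs of positions in a prescribed order, which is expensive in pebbles. Or it can first count up to a solution of a Diophantine system, after which any order is allowed.

Several ingredients have precedents. Loop normal forms on unary inputs appear in [5, 20], and [7] compares coefficients of polynomials obtained by pumping. Sign conditions on counting polynomials go back to Karhumäki [13]; see Lopez [17] for a corrected characterization and [6] for the use of the binomial basis. Moving through a non-convex region along fixed directions was shown undecidable, in another setting, in [15]. Finally, equivalence of polyregular functions is undecidable at higher-order types [3]. Our reduction concerns ordinary word functions and does not go through equivalence.

**Outline.** Section 2 recalls the model and the results that we use. Section 3 describes the output of a transducer on pumped inputs by a program with nested loops. Section 4 encodes Diophantine systems by inequalities. Section 5 combines the two and proves the main theorems. The technical lemmas of Section 3 are proved in the appendices.

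## 2 Preliminaries

We write $\mathbb N=\{0,1,\dots\}$. For a word $w$, we write $|w|_a$ for its number of letters $a$, and $w{\uparrow}i$ for $w$ with position $i$ marked. *Definable* means definable in monadic second-order logic (MSO), uniformly in the input word. A bounded integer quantity is definable if each of its level sets is.

**Pebble transducers.** A *two-way transducer* is a deterministic finite automaton on the tape ${\vdash}w{\dashv}$. It starts on $\vdash$, moves left or right at each step, and accepts when it reaches $\dashv$ in a final state. Each transition prints a word. The output is the concatenation of these words, or $\varepsilon$ if the run does not accept.

**Definition 2** ([7], with arbitrary output alphabet). A *$0$-pebble transducer* is a two-way transducer. For $k\ge1$, a *$k$-pebble transducer* is a two-way transducer each of whose transitions calls a $(k{-}1)$-pebble transducer instead of printing a word. A call from position $i$ prints the output of the callee on $w{\uparrow}i$, or on $w$ if the head is on an endmarker.

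Marks made at different levels remain distinguishable. The two-way transducers in the nest are called its *machines*, and a *configuration* lists the states and head positions at all levels. This model is equivalent, pebble for pebble, to the usual one with a stack of pebbles [14]. Some papers count the head as a pebble, so that their numbers exceed ours by one.

**Proposition 3.** The following facts hold effectively.

1. The configurations visited by a pebble transducer, and their chronological order, are definable. Letting transitions depend on definable properties of the marked input and head position does not increase the power of $k$-pebble transducers [1, 2, 11].
2. Composing a $k$-pebble transducer with a two-way transducer, on either side, yields a $k$-pebble transducer [10].
3. Every word-to-word MSO interpretation is computed by a pebble transducer [4]. In such an interpretation, the output positions are tuples of input positions with a bounded index, and their domain, order and labels are definable.

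**Interpretations.** We need a particular case of the last notion.

**Definition 4.** A *pair interpretation* $g$ associates with each $w\in A^*$ a definable set $D(w)$ of pairs of positions, a definable linear order $\prec$ on $D(w)$, and a definable label for each pair. Its output $g(w)$ lists the labels in the order $\prec$.

We write $\mathsf{lex}$ for the pair interpretation over $A=\{a\}$ that takes all pairs in lexicographic order, with a constant label.

**Theorem 5** (Bojańczyk [2]). For every $\ell$ there is a pair interpretation $g$ with $\mathrm{peb}(g)>\ell$.

More precisely, [2] gives a function of quadratic growth that needs more than $\ell$ pebbles, and shows that every such function is an MSO interpretation of dimension $2$. To obtain a pair interpretation, insert a fixed number of blanks at the beginning of the input and after each letter, and let them represent the bounded index. By Proposition 3(2), this does not lower the number of pebbles.

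**Diophantine systems.** A *system* $E$ has unknowns $n_1,\dots,n_r$, with $r\ge1$, ranging over the positive integers. Its equations have the forms $n_i=1$, $\;n_i+n_j=n_l$ and $n_in_j=n_l$, where $i,j,l$ are distinct. Any Diophantine equation reduces to such a system by introducing unknowns for subterms and for copies. Solvability of systems is therefore undecidable [18].

## 3 From pebble transducers to loop programs

When some runs of equal letters are pumped in the input, each sweep of a head across such a run behaves like a for-loop. This section makes that statement precise.

**Definition 6.** Let $Z$ be a finite set of variables ranging over $\mathbb N$. A *program* over $Z$ is a finite sequence of *factors*. A factor is a letter or a *loop* $\mathsf{loop}_z(B)$, where $z\in Z$ and $B$ is a program over $(Z\setminus\{z\})\uplus\{z',z''\}$. Given $\mathbf z\in\mathbb N^Z$, a program $P$ prints the concatenation $P(\mathbf z)$ of the values of its factors. The value of $\mathsf{loop}_z(B)$ is
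$$\prod_{i=0}^{z-1}B(z'=i,\ z''=z-1-i).$$
The *depth* of a program is its maximal number of nested loops.

**Lemma 7.** An occurrence of a letter in $P$ is printed $\prod_{z\in Z}\binom{z}{j_z}$ times, where $j_z$ is the number of loops enclosing it that are on $z$ or on a variable split off from $z$.

*Proof.* Use induction and the identity $\sum_{i=0}^{z-1}\binom ij\binom{z-1-i}{j'}=\binom z{j+j'+1}$. ∎

These products of binomials form a basis of $\mathbb Q[Z]$. Call a polynomial *positive* if its coefficients in this basis belong to $\mathbb N$. We shall use three consequences of Lemma 7.

- **(P1)** For each letter $o$, the count $|P(\mathbf z)|_o$ is a positive polynomial of degree at most the depth of $P$.
- **(P2)** If $P$ is a loop on $z$, every basis element occurring in this count is divisible by $z$.
- **(P3)** Give positive weights to the variables. In a positive polynomial, the monomials of highest weight have nonnegative coefficients.

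The next lemma allows us to isolate one item of an output.

**Lemma 8.** If $\#$ occurs in $P$, there are $\mathbf v\in\mathbb N^Z$ and programs $P^-,P^+$ such that $\#$ does not occur in $P^-$ and $P(\mathbf z+\mathbf v)=P^-(\mathbf z)\,\#\,P^+(\mathbf z)$ for all $\mathbf z$.

A *pattern* is a word $W$ with disjoint *designated factors* of the form $a^\kappa$, where $a$ and $\kappa$ may vary. Each designated factor is named by a variable. For a fixed $\omega$, the word $W(\mathbf z)$ is obtained by replacing the factor $a^\kappa$ named $z$ with $a^{\kappa+\omega z}$.

**Lemma 9.** Let $\mathcal T$ be a $K$-pebble transducer whose machines have at most $M$ states each, and let $\omega=M!$. Let $W$ be a pattern whose designated factors have length at least $4^{K+2}M$. Then there is a program $P$ of depth at most $K+1$ such that
$$\mathcal T(W(\mathbf z))=P(\mathbf z)\qquad\text{for all }\mathbf z.$$
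Moreover, for each variable $z$, at most $M$ factors of $P$ are loops on $z$ of depth $K+1$.

The construction of $P$ is local, in the following sense. Write $\mathbf 1$ for the valuation giving $1$ to every variable. Each letter of $P(\mathbf 1)$ comes from an occurrence in $P$, and is printed by a configuration of $\mathcal T$ on $W(\mathbf 1)$.

**Lemma 10.** Fix $\mathcal T$, a length $\kappa\ge4^{K+2}M$ and a set of letters. Consider the patterns whose designated factors are the maximal runs of these letters, all of length $\kappa$. In a configuration that prints a letter on $W(\mathbf 1)$, call a head *looping* if its level contributes a loop enclosing the corresponding occurrence. This loop is on the variable of the run under that head, and the set of looping heads is a definable property of the configuration.

## 4 From Diophantine systems to descents

Fix a system $E$ and a pair interpretation $g$. We introduce the *linear colours* $p$, $q$ and $a_i,b_i,c_i,d_i$ for $1\le i\le r$, and two *pair colours* $x,y$. Colours are used as variables ranging over $[0,1]$. They will all decrease from $1$ to $0$.

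The quadruple $a_i,b_i,c_i,d_i$ is a counter, which stores $n_i$ as $1/n_i$. Its *gaps* are
$$\delta_1=b_i-a_i,\qquad \delta_2=c_i-b_i,\qquad \delta_3=d_i-c_i,\qquad \delta_4=a_i+a_id_i-d_i .$$
The *tests* are the following polynomials:

- $a_i-b_i$, for each $i$;
- $a_i-1$, for each equation $n_i=1$;
- $a_la_i+a_la_j-a_ia_j$, for each equation $n_i+n_j=n_l$;
- $a_ia_j-a_l$, for each equation $n_in_j=n_l$.

The pair colours come in many copies. For $w\in A^*$, a *coordinate* is a linear colour, or a pair $(x,e)$ or $(y,e)$ with $e\in D(w)$. We call $e$ the *address* of the coordinate. Below, $e_x$ and $e_y$ denote the addresses chosen for $x$ and $y$.

**Definition 11.** The *constraints* are the following inequalities $\varphi\ge0$. The last two have a side condition.

- **(C1)** $\psi+1-p\ge0$, for each counter and each $\psi\in\{\delta_1,\delta_2,\delta_3,\delta_4,-\delta_1\delta_3,-\delta_2\delta_4\}$.
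- **(C2)** $\pm(1-p)\,\theta+1-q\ge0$, for each test $\theta$ and both signs.
- **(C3)** $q-x\ge0$.
- **(C4)** $x-y+1-p\ge0$, when $e_x=e_y$.
- **(C5)** $y-x+1-p\ge0$, when $e_x\prec e_y$.

The following properties are checked by inspection. For the last one, it suffices to look at the vertices of the cube.

**Claim 12.** Each $\varphi$ is affine in each variable, has at most five variables, and has degree at most $3$. Its degree is $1$ if it involves $x$ or $y$. The absolute values of its coefficients sum to at most $8$. Every $\psi$ and every $\theta$ takes values in $[-1,1]$ on the unit cube.

For each $\varphi$, fix a set $S_\varphi$ of exactly five colours, made of its variables and, if necessary, additional linear colours. An *instance* of $\varphi$ chooses one coordinate of each colour in $S_\varphi$, subject to the side condition.

**Definition 13.** A *point* maps the coordinates to $[0,1]$. It is *valid* if it satisfies all instances of all constraints. A *descent* is a sequence of valid points
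$$\mathbf 1=\gamma^0\ge\gamma^1\ge\dots\ge\gamma^\lambda=\mathbf 0$$
in which each step changes coordinates of at most one colour. For $e\in D(w)$, let $\mathsf{start}(e)$ be the least $s$ with $\gamma^s(x,e)<1$.

We first show that a descent cannot move a counter through arbitrary values.

**Lemma 14.** In a descent, as long as $p=1$, the numbers $a_i,b_i,c_i,d_i$ are positive and at least three of their reciprocals are integers.

*Proof.* We drop the index $i$. While $p=1$, (C1) says that all gaps are nonnegative and that $\delta_1\delta_3=\delta_2\delta_4=0$. In particular $a\le b\le c\le d\le a(1+d)$. So if one of the four numbers is zero, all are. Since a step changes at most one of them, they stay positive.

Let $\bar a,\bar b,\bar c,\bar d$ be their reciprocals. The four gaps have the same signs as
$$\bar a-\bar b,\qquad \bar b-\bar c,\qquad \bar c-\bar d,\qquad \bar d+1-\bar a .$$
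Arrange the reciprocals on a cycle, with these differences between neighbours. Two opposite differences are never both positive.

Consider a step that increases one reciprocal. One adjacent difference decreases, so it was positive before the step. The other increases, so it is positive afterwards. The two remaining differences are unchanged, and each is opposite to one of the former two. Hence both are zero, and the three unchanged reciprocals differ by integers. By induction, at least two of these three are integers, so all three are. ∎

**Lemma 15.** Every descent satisfies one of the following conditions:

- **(a)** at some point of the descent, $(1/a_1,\dots,1/a_r)$ is a solution of $E$;
- **(b)** $\mathsf{start}(e)<\mathsf{start}(e')$ whenever $e\prec e'$.

*Proof.* Let $s_0$ be the first index at which $p<1$. This step changes no other colour.

Suppose that $q=1$ at index $s_0$. By (C2), all tests vanish. Since $a_i=b_i$, Lemma 14 shows that $1/a_i$ is a positive integer. The other tests then express the equations of $E$, so (a) holds.

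Otherwise $q<1$ already at index $s_0-1$. By (C3), $\mathsf{start}(e)<s_0$ for every $e$. Let $e\prec e'$ and $s=\mathsf{start}(e')$, so that $p=1$ at indices $s-1$ and $s$. By (C4),
$$\gamma^s(y,e')\le\gamma^s(x,e')<1 .$$
Step $s$ changes the colour $x$, hence not the colour $y$, so $\gamma^{s-1}(y,e')<1$. By (C5), $\gamma^{s-1}(x,e)<1$. Thus (b) holds. ∎

## 5 Undecidability of pebble minimization

We can now state the main results. Both hold when the input and output alphabets are binary.

**Theorem 16 (Minimization).** Let $k\ge9$. It is undecidable whether a given $(k{+}1)$-pebble transducer is equivalent to a $k$-pebble transducer, even for functions of growth $\mathcal O(n^{k+1})$.

**Theorem 17 (Approximation).** Let $\ell\ge9$. No algorithm, given a pebble transducer for a function $f$ of growth $\mathcal O(n^{10})$, accepts when $\mathrm{peb}(f)\le9$ and rejects when $\mathrm{peb}(f)>\ell$.

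They follow from a single construction.

**Theorem 18 (Reduction).** Given $k\ge9$, a system $E$ and a pair interpretation $g$, one can build a pebble transducer for a function $f$ of growth $\mathcal O(n^{k+1})$ with the following properties.

1. If $E$ has a solution, then $\mathrm{peb}(f)\le k$.
2. If $E$ has no solution, then $\mathrm{peb}(f)\ge\mathrm{peb}(g)$.
3. Suppose that $g=\mathsf{lex}$. Then the transducer built has $k+1$ pebbles. If $f$ is computed by a $k$-pebble transducer whose machines have at most $M$ states each, then $E$ has a solution consisting of divisors of $M!$.

*Proof of Theorems 16 and 17.* For Theorem 16, take $g=\mathsf{lex}$. By items 1 and 3, $\mathrm{peb}(f)\le k$ if and only if $E$ has a solution. For Theorem 17, take $k=9$, choose $g$ with $\mathrm{peb}(g)>\ell$ by Theorem 5, and use items 1 and 2.

To obtain binary alphabets, encode letters by binary blocks of fixed length. Encoding and decoding are regular functions, so by Proposition 3(2) they preserve the least number of pebbles. ∎

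**Corollary 19.**

1. There is no function $\beta:\mathbb N\to\mathbb N$ for which an algorithm always returns an integer between $\mathrm{peb}(f)$ and $\beta(\mathrm{peb}(f))$.
2. Let $k\ge9$. Among the $(k{+}1)$-pebble transducers that have an equivalent $k$-pebble transducer, the least size of the latter has no computable bound in the size of the former.

*Proof.* An algorithm as in item 1 would contradict Theorem 17 for $\ell=\max(9,\beta(0),\dots,\beta(9))$. A bound as in item 2 would, by Theorem 18, give a computable bound on some solution of every solvable system. ∎

The rest of this section proves Theorem 18.

### 5.1 The function

The input alphabet of $f$ consists of $A$, the linear colours, and four letters $x_1,x_2,y_1,y_2$. Let $W$ be an input and let $w$ be its projection onto $A$. A position that is not labelled in $A$ belongs to *cell* $i$ if exactly $i$ letters of $A$ precede it.

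**Tokens.** A *token* of linear colour $u$ is a position labelled $u$. A token of colour $x$ and address $(i,j)\in D(w)$ consists of an $x_1$-position in cell $i$ and an $x_2$-position in cell $j$. Tokens of colour $y$ are defined likewise. Tokens of colour $x$ or $y$ are *pair tokens*. Every token thus belongs to one coordinate. We use the following counts, which depend on $W$:

- $Y_u$ is the number of tokens of colour $u$, and $N$ is the total number of tokens;
- $\Pi$ is the number of $5$-tuples of tokens in which at most three entries are pair tokens;
- $\Gamma_\varphi$ is the number of ways to choose one token of each colour in $S_\varphi$ so that the side condition of $\varphi$ holds.

**Items.** Write $\varphi=\sum_{I\subseteq S_\varphi}\varphi_I\prod_{u\in I}u$. Only sets with $|I|\le3$ contribute. Define the integers
$$H_\varphi(t)=\sum_{I\subseteq S_\varphi}\frac{6}{|I|!}\,\varphi_I\;t^{|I|}\prod_{u\in S_\varphi\setminus I}Y_u,$$
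$$h_\varphi(t)=H_\varphi(t)+48\,(\Pi-120\,\Gamma_\varphi)+2N^4 .$$
The output alphabet has a letter $o_\varphi$ for each constraint, and two more letters $o$ and $\#$. We set
$$\mathsf{item}(t)=o^{|W|^{k-1}}\Big(\prod_\varphi o_\varphi^{\,h_\varphi(t)}\Big)\#,\qquad f(W)=\mathsf{item}(N-1)\,\mathsf{item}(N-2)\cdots\mathsf{item}(0).$$
The next subsection shows that $h_\varphi(t)\ge0$ for $0\le t<N$, so that $f$ is well defined.

As in Example 1, the polynomial $H_\varphi$ makes the values of $\varphi$ appear as coefficients. The second term of $h_\varphi$ makes the irrelevant coefficients nonnegative, and the third absorbs rounding errors.

### 5.2 Upper bounds

Fix $L\ge1$. Divide the tokens of each linear colour, from left to right, into *groups* of $L$ tokens. The last group of a colour may be smaller, in which case it is *short*. Each pair token forms a group by itself, which is not short.

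A set of five groups is *principal* for $\varphi$ if it has one group $G_u$ of each colour $u\in S_\varphi$ and satisfies the side condition of $\varphi$.

**Definition 20.** A *load* $\xi$ gives each group $G$ an integer $0\le\xi(G)\le|G|$. Its *total* is $\sum_G\xi(G)$. It is *safe* if, for every $\varphi$ and every principal set, there is $\rho\in[0,1]^{S_\varphi}$ such that $\varphi(\rho)\ge0$ and, for each $u\in S_\varphi$:

- $\xi(G_u)=\rho_u|G_u|$ if $G_u$ is not short;
- $\big|\xi(G_u)-\rho_u|G_u|\big|\le1$ if $G_u$ is short.

Intuitively, $\xi(G)$ is the number of items that remain to be charged to $G$.

**Lemma 21.** Suppose that a safe load of total $t$ is definable on a marked input. Then $0\le h_\varphi(t)=\mathcal O(|W|^8)$ for all $\varphi$, and $\mathsf{item}(t)$ can be printed from the marked input using $k-1$ heads.

*Proof.* Write $t$ as a sum of loads, and $Y_u,N,\Pi,\Gamma_\varphi$ as sums of products of group sizes. Expand $h_\varphi(t)$, and collect its terms according to the multiset $\mu$ of groups that they involve. This multiset has four elements for the terms of $2N^4$, and five otherwise. In the latter case it contains at most three pair tokens, by Claim 12 and the definition of $\Pi$.

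Let $\|\mu\|$ be the product of the sizes of the groups in $\mu$, and let $\mathrm{ord}(\mu)$ be the number of orderings of $\mu$. Consider a multiset with five elements.

*Suppose that $\mu$ is not principal.* Then $48(\Pi-120\Gamma_\varphi)$ contributes $48\,\mathrm{ord}(\mu)\|\mu\|$. Each product $t^{|I|}\prod Y_u$ contributes between $0$ and $\mathrm{ord}(\mu)\|\mu\|$. The absolute values of the coefficients of $H_\varphi$ sum to at most $6\cdot 8=48$. The total contribution is therefore nonnegative.

*Suppose that $\mu$ is principal.* Then $\Pi-120\Gamma_\varphi$ contributes $0$. The product $t^{|I|}\prod_{u\in S_\varphi\setminus I}Y_u$ contributes
$$|I|!\prod_{u\in I}\xi(G_u)\prod_{u\in S_\varphi\setminus I}|G_u| .$$
Hence $H_\varphi(t)$ contributes
$$6\,\|\mu\|\;\varphi\big((\xi(G_u)/|G_u|)_{u\in S_\varphi}\big).$$
On the unit cube, $\varphi$ is $8$-Lipschitz in each variable. By safety, the contribution is at least
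$$-48\sum_{G\in\mu\text{ short}}\|\mu\setminus\{G\}\| .$$

The term $2N^4$ contributes $2\cdot4!\,\|\nu\|=48\|\nu\|$ to each set $\nu$ of four distinct groups. For every principal $\mu$ and every short $G\in\mu$, transfer this amount from $\nu=\mu\setminus\{G\}$ to $\mu$. No set $\nu$ is used twice, because $G$ is the only short group of the one colour of $S_\varphi$ missing from $\nu$.

After these transfers, every multiset carries a nonnegative integer. This integer is bounded in terms of $L$. It is definable from the first tokens of the groups, which together occupy at most eight positions. Listing each multiset in sorted order, we obtain $h_\varphi(t)$ as a sum, over $8$-tuples of positions, of a bounded definable nonnegative integer.

By Proposition 3(1), eight nested heads can print $o_\varphi^{h_\varphi(t)}$. The word $o^{|W|^{k-1}}$ takes $k-1\ge8$ heads. ∎

To compute $f$, it now suffices to lower a safe definable load from total $N$ to total $0$, one unit at a time, printing an item after each decrement. We give two ways to do so.

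**Following the prescribed order.** Take $L=1$. A token has load $1$ until it is removed, and load $0$ afterwards. Remove the tokens in four stages.

1. Remove the pair tokens, by increasing address for $\prec$. For a given address, take colour $y$ before colour $x$. Within a colour, sort by second position and then by first position.
2. Remove the tokens of colour $q$.
3. Remove the tokens of colour $p$.
4. Remove the remaining tokens.

In stages 2 to 4, proceed colour by colour and from left to right.

We check safety, taking for $\rho$ the loads themselves.

- Constraint (C1) holds in stages 1 to 3, since the counters are at $(1,1,1,1)$. It holds in stage 4 since $p=0$ and $|\psi|\le1$.
- Constraint (C2) holds in stages 1 and 2 since $p=1$. It holds afterwards since $q=0$ and $|\theta|\le1$.
- Constraints (C3)–(C5) hold in stage 1, because $q=1$ and because of the order of removal. They hold afterwards since $x=y=0$.

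The order of removal is definable, so the load is definable from the token just removed. Lemma 21 shows that $f$ is well defined. As $N=\mathcal O(|W|^2)$, its growth is $\mathcal O(n^{k+1})$.

An output position is described by a token and a position in the corresponding item, and these descriptions are ordered lexicographically. Thus $f$ is an MSO interpretation, and Proposition 3(3) builds a pebble transducer for it.

When $g=\mathsf{lex}$, stage 1 needs only three heads. The first visits the cells $i$ in order. The second visits the cells $j$ in order, and in each of them passes over the $y_2$-positions and then over the $x_2$-positions. The third passes over the $y_1$-positions, respectively the $x_1$-positions, of cell $i$. The other stages need one head. Together with the $k-1$ heads of Lemma 21, this gives a $(k{+}1)$-pebble transducer, as claimed in item 3 of Theorem 18.

**Using a solution.** Suppose that $(n_1,\dots,n_r)$ solves $E$. Starting with all colours at $1$, perform the following moves.

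1. For each $i$ and for $j=1,\dots,n_i-1$, lower $a_i,b_i,c_i,d_i$ from $1/j$ to $1/(j+1)$, one after the other in this order.
2. Lower $p$ to $0$.
3. Remove the pair tokens in any order.
4. Lower $q$ to $0$.
5. Lower the counter colours to $0$, one after the other.

We first check the constraints at the ends of the moves. During phase 1 we have $p=q=x=y=1$, so (C2)–(C5) hold. After each move of this phase, exactly one gap of each counter is nonzero, and it is positive. Hence (C1) holds too.

Once $p=0$, constraints (C1), (C4) and (C5) hold on the whole cube. Constraint (C2) holds in phases 2 to 4 because the tests vanish, and in phase 5 because $q=0$. Constraint (C3) holds because $q$ stays at $1$ until the pair tokens are gone.

Since the constraints are affine in each variable, they also hold at every intermediate value of a move.

Take $L=(\max_i n_i)!$. When a linear colour has value $\gamma$, give each of its groups the load $\lfloor\gamma|G|\rfloor$. To lower the colour from $\gamma$ to $\gamma'$, the main head makes one pass over the input. At each group $G$ of this colour, it lowers the load from $\lfloor\gamma|G|\rfloor$ to $\lfloor\gamma'|G|\rfloor$, one unit at a time. The number of decrements per group is at most $L$.

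Both $\gamma L$ and $\gamma'L$ are integers. Hence every group of this colour that is not short has load in $[\gamma'|G|,\gamma|G|]$, and the short group has load within $1$ of this interval. A principal set contains at most one group of the moving colour. The load is therefore safe, and it is definable from the mark and the finite control.

For phase 3, one head passes over the $x_1$-positions and a second over the $x_2$-positions, skipping the pairs that are not tokens. The same is then done for $y$.

At most two heads are used besides the $k-1$ heads of Lemma 21. Thus $\mathrm{peb}(f)\le k$, which proves item 1 of Theorem 18.

### 5.3 Lower bounds

Let $\mathcal T$ be any $K$-pebble transducer computing $f$, whose machines have at most $M$ states each. Put $\omega=M!$ and $\kappa=4^{K+2}M$. For $w\in A^*$, consider the pattern
$$W_w=\Big(\prod_{u\text{ linear}}u^\kappa\Big)\prod_{i=1}^{|w|}w[i]\;x_1^\kappa\,x_2^\kappa\,y_1^\kappa\,y_2^\kappa ,$$
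in which all displayed powers are designated. Their variables are $z_u$ for the linear colours, and $z_{x_1,i},z_{x_2,i},z_{y_1,i},z_{y_2,i}$ for cell $i$. Give weight $2$ to each $z_u$ and weight $1$ to the other variables.

With each coordinate $\alpha$ we associate a term $\pi_\alpha$ of weight $2$:
$$\pi_u=\omega z_u,\qquad \pi_{(x,(i,j))}=\omega^2z_{x_1,i}z_{x_2,j},\qquad \pi_{(y,(i,j))}=\omega^2z_{y_1,i}z_{y_2,j}.$$
In $W_w(\mathbf z)$, the number of tokens belonging to $\alpha$ is $\pi_\alpha$ plus terms of lower weight.

Let $P_w=F_1\cdots F_\lambda$ be the program given by Lemma 9, split into its factors. Let $\tau_s(\mathbf z)$ be the number of letters $\#$ printed by $F_{s+1}\cdots F_\lambda$.

The numbers of $\#$ printed by the individual factors are positive polynomials, and their sum is $N(\mathbf z)$. So they only use basis elements that occur in $N(\mathbf z)$, and these are squarefree monomials. We can therefore write
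$$\tau_s=\sum_\alpha\gamma^s(\alpha)\,\pi_\alpha+(\text{terms of lower weight}),$$
where $\mathbf 1=\gamma^0\ge\dots\ge\gamma^\lambda=\mathbf 0$. For a linear colour $u$, the number $\omega\gamma^s(u)$ is an integer.

**Lemma 22.** The sequence $\gamma^0,\dots,\gamma^\lambda$ is a descent.

*Proof.* If $F_s$ is a letter, step $s$ changes no coordinate. If $F_s$ is a loop on $z$, then by (P2) it changes only coordinates $\alpha$ such that $z$ divides $\pi_\alpha$. These all have the same colour.

It remains to show that each $\gamma^s$ is valid. The point $\mathbf 0$ is valid, so assume that $\gamma^s\ne\mathbf 0$. Then $\tau_s$ is unbounded. Apply Lemma 8 twice to $F_{s+1}\cdots F_\lambda$. We obtain a shift $\mathbf v$ and a program $P'$ such that $P'(\mathbf z)$ is the word between the first two letters $\#$ printed by this suffix at $\mathbf z+\mathbf v$.

This word is the item of index $\tau_s(\mathbf z+\mathbf v)-2$, without its final $\#$. By (P1), for each $\varphi$, the polynomial
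$$h_\varphi\big(\tau_s(\mathbf z+\mathbf v)-2\big),\qquad\text{with all counts taken in }W_w(\mathbf z+\mathbf v),$$
is positive. Its monomials have weight at most $10$. The part of weight $10$ is unaffected by the shift, by the subtraction of $2$, by the lower-weight terms of $\tau_s$ and of the counts, and by $2N^4$. By (P3), this part has nonnegative coefficients.

Let $(\alpha_u)_{u\in S_\varphi}$ be an instance of $\varphi$, and consider $\prod_u\pi_{\alpha_u}$. The five colours are distinct and use disjoint sets of variables. So, up to order, this is the only way to obtain its monomial as a product of five terms $\pi_\alpha$.

The coefficient of this product is $120$ in $\Pi$ and $1$ in $\Gamma_\varphi$, and these two contributions cancel. In $H_\varphi$, its coefficient is
$$\sum_I\frac6{|I|!}\,\varphi_I\;|I|!\prod_{u\in I}\gamma^s(\alpha_u)=6\,\varphi\big((\gamma^s(\alpha_u))_{u\in S_\varphi}\big).$$
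Hence $\gamma^s$ satisfies the instance. ∎

**Proof of Theorem 18, item 3.** Suppose that $g=\mathsf{lex}$ and $K=k$. Take $w=a^n$ with $n=2M+1$. We show that condition (b) of Lemma 15 fails.

If it held, the $n^2$ factors $F_{\mathsf{start}(e)}$ would be distinct. By (P2), each is a loop on one of the $2n$ variables $z_{x_1,i},z_{x_2,j}$.

Set all variables to $m$. Each of these factors prints $\Omega(m^2)$ letters $\#$, hence $\Omega(m^2)$ complete items. Every item has length at least $m^{k-1}$. The factor therefore prints $\Omega(m^{k+1})$ letters, and has depth $k+1$ by (P1). Lemma 9 allows at most $M$ such factors per variable. This gives $n^2\le2nM$, a contradiction.

Thus condition (a) holds. Each $a_i$ in the resulting solution is a multiple of $1/\omega$, so the integer $1/a_i$ divides $\omega=M!$. ∎

**Proof of Theorem 18, item 2.** Suppose that $E$ has no solution. By Lemmas 15 and 22, condition (b) holds for every $w$. We turn $\mathcal T$ into a $K$-pebble transducer for $g$.

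For $e=(i,j)\in D(w)$, call an occurrence of $\#$ in $P_w$ a *witness* of $e$ if it is enclosed by exactly two loops, one on $z_{x_1,i}$ and one on $z_{x_2,j}$. By Lemma 7, step $s$ lowers the coordinate $(x,e)$ exactly when $F_s$ contains a witness of $e$. So every $e$ has a witness, and its first witness lies in $F_{\mathsf{start}(e)}$. By (b), the first witnesses appear in $P_w$ in the order $\prec$.

In $P_w(\mathbf 1)$, each witness is printed exactly once. By Lemma 10, it is definable whether a configuration of $\mathcal T$ on $W_w(\mathbf 1)$ prints a witness of $e$. By Proposition 3(1), it is also definable whether it is the first configuration to do so.

Modify $\mathcal T$ so that it prints the label of $e$ in that configuration, and prints nothing elsewhere. The innermost machine can make this test: it sees the marks, and the states of the outer machines can be passed down in the finite control. By Proposition 3(1), the result is a $K$-pebble transducer mapping $W_w(\mathbf 1)$ to $g(w)$.

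The map $w\mapsto W_w(\mathbf 1)$ is regular. Proposition 3(2) gives $\mathrm{peb}(g)\le K$, and therefore $\mathrm{peb}(g)\le\mathrm{peb}(f)$. ∎

## 6 Conclusion and outlook

The growth rate of a polyregular function, and hence its dimension as an MSO interpretation, is computable [2]. We have shown that its number of pebbles can be neither computed nor approximated. Two output letters suffice for this, so the positive result for unary outputs [7, 9] does not extend to any larger alphabet.

Deciding $\mathrm{peb}(f)\le k$ remains open for $1\le k\le8$. Our construction uses two heads to enumerate tokens and eight to print an item. Constraints of smaller degree might lower the threshold, but the case $k=1$ seems to need another idea.

The membership problems for marble and blind transducers over non-unary alphabets, raised in [7], are not settled here either. Our items depend on marked positions and on counts over the whole input, and each of these two models lacks one of these abilities.

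## References

1. M. Bojańczyk. Polyregular functions. arXiv:1810.08760, 2018.
2. M. Bojańczyk. On the growth rates of polyregular functions. LICS 2023. arXiv:2212.11631.
3. M. Bojańczyk, G. Fabiański, R. Stefański. Polyregular equivalence is undecidable in higher-order types. arXiv:2604.11935, 2026.
4. M. Bojańczyk, S. Kiefer, N. Lhote. String-to-string interpretations with polynomial-size output. ICALP 2019.
5. C. Choffrut. Sequences of words defined by two-way transducers. *Theoretical Computer Science* 658, 2017.
6. J. Dörfler, C. Ikenmeyer. Functional closure properties of finite $\mathbb N$-weighted automata. arXiv:2404.14245, 2024.
7. G. Douéneau-Tabot. Pebble transducers with unary output. MFCS 2021.
8. G. Douéneau-Tabot. Pebble minimization: the last theorems. FoSSaCS 2023. arXiv:2210.02426.
9. G. Douéneau-Tabot, E. Filiot, P. Gastin. Register transducers are marble transducers. MFCS 2020.
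10. J. Engelfriet. Two-way pebble transducers for partial functions and their composition. *Acta Informatica* 52, 2015.
11. J. Engelfriet, H. J. Hoogeboom. MSO definable string transductions and two-way finite-state transducers. *ACM Transactions on Computational Logic* 2, 2001.
12. J. Engelfriet, S. Maneth. Two-way finite state transducers with nested pebbles. MFCS 2002.
13. J. Karhumäki. Remarks on commutative $\mathbb N$-rational series. *Theoretical Computer Science* 5, 1977.
14. S. Kiefer, L. T. D. Nguyễn, C. Pradic. Refutations of pebble minimization via output languages. arXiv:2301.09234, 2023.
15. S. N. Krishna, A. Kumar, F. Somenzi, B. Touri, A. Trivedi. The reach-avoid problem for constant-rate multi-mode systems. ATVA 2017.
16. N. Lhote. Pebble minimization of polyregular functions. LICS 2020.
17. A. Lopez. Commutative $\mathbb N$-rational series of polynomial growth. STACS 2025.
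18. Y. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
19. T. Milo, D. Suciu, V. Vianu. Typechecking for XML transformers. *Journal of Computer and System Sciences* 66, 2003.
20. L. T. D. Nguyễn, C. Noûs, C. Pradic. Comparison-free polyregular functions. ICALP 2021.

## A Proof of Lemma 8

Programs are closed under two substitutions: replacing a variable $z$ by a constant, and replacing $z$ by $z+1$. Neither increases the depth or introduces a new letter.

To see this, use induction on the depth. Letters are unaffected, and in a loop on another variable we substitute in the body. For a loop on $z$, write its body as $B(z',z'')$. A constant value of $z$ unfolds the loop into finitely many copies of $B$, with constants for $z'$ and $z''$. Replacing $z$ by $z+1$ gives
$$B(0,z)\;\mathsf{loop}_z\big(B(z'+1,z'')\big).$$

We now prove the lemma by induction on the depth of $P$. Let $F$ be the first factor in which $\#$ occurs. If $F$ is a letter, take $\mathbf v=\mathbf 0$.

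Otherwise $F=\mathsf{loop}_z(B)$. By Lemma 7, $B$ prints $\#$ for some values of its variables. So there is a least $i$ such that $\#$ occurs in the program $B(i,z'')$. Replacing $z$ by $z+i+1$ turns $F$ into
$$B(0,z+i)\cdots B(i-1,z+1)\;\;B(i,z)\;\;\mathsf{loop}_z\big(B(z'+i+1,z'')\big).$$
The first $i$ programs contain no $\#$, and $B(i,z)$ has smaller depth than $P$. Apply the induction hypothesis to $B(i,z)$, and apply the same shifts to all other parts of $P$. ∎

## B Proof of Lemma 9

We use induction on $K$. For $K=0$, regard each printed word as a call whose result is a program of depth $0$.

**Visits to a designated factor.** Suppose that the main machine enters a factor $a^{\kappa+\omega z}$ from the left. Entry from the right is symmetric. Number the positions of the factor from $1$, and note that $\kappa\ge16M$.

While the head stays inside, the sequence of states depends only on the entry state. Unless the machine blocks, this sequence is ultimately periodic, with preperiod and period summing to at most $M$. Let $\Delta$ be the net displacement during one period.

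If the machine blocks, leaves on the left, or has $\Delta\le0$, its head never goes beyond position $M+1$. The visit is then independent of $z$. In the remaining case $0<\Delta\le M$, and the head *crosses* the factor.

Put $m=\lfloor\kappa/2\rfloor$. When a crossing first reaches position $m$, it is already in its periodic regime. Call the next $\omega/\Delta$ periods its *cycle*. The cycle moves the head by exactly $\omega$ and returns to the same state. The crossing therefore has three parts:

1. an initial part, independent of $z$, which ends at the first arrival at position $m$;
2. $z$ copies of the cycle, where copy $i$, for $0\le i<z$, visits positions $j+\omega i$ with $m-M\le j\le m+\omega+M$;
3. a final part, which is the rest of the crossing of $a^\kappa$ shifted by $\omega z$, and visits positions $j+\omega z$ with $j\ge m-M$.

Thus the run on $W(\mathbf z)$ is obtained from the run on $W(\mathbf 0)$ by inserting cycles into the crossings. In particular, acceptance does not depend on $\mathbf z$. If the run does not accept, take the empty program.

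**Calls outside the cycles.** Each such call is made on an instance of a fixed pattern with the same variables. If the mark lies outside the designated factors, we keep these factors. Otherwise we designate the side of the mark that grows with $z$.

In a non-crossing visit or an initial part, this side is $a^{(\kappa-j)+\omega z}$ with $j\le m$. In a final part, it is $a^{(j-1)+\omega z}$ with $j\ge m-M$. In both cases its constant length is at least $\kappa/4\ge4^{K+1}M$. By induction, the result of the call is a program of depth at most $K$.

**Calls inside a cycle.** A call from position $j+\omega i$ of copy $i$ sees the marked factor
$$a^{(j-1)+\omega z'}\;\underline a\;a^{(\kappa+\omega-j)+\omega z''},\qquad z'=i,\quad z''=z-1-i .$$
Both constant lengths are at least $\kappa/4$. Designate both sides. By induction, the result of the call is a program of depth at most $K$ in $z'$, $z''$ and the other variables.

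Let $B$ be the concatenation of these programs along one cycle. The $z$ copies of the cycle print exactly $\mathsf{loop}_z(B)$.

**Conclusion.** Concatenating the programs along the run gives $P$, of depth at most $K+1$. A factor of depth $K+1$ can only come from a crossing by the main machine, and each crossing gives one loop. Every crossing of a given designated factor visits its first position. An accepting run never visits a position twice in the same state. So there are at most $M$ such crossings. ∎

## C Proof of Lemma 10

Follow the construction of Appendix B on the input $W(\mathbf 1)$. A level contributes an enclosing loop exactly when its current step lies in a cycle. After such a step, the two new variables have value $0$, so no deeper level executes a cycle in the same run of letters. Hence each executed loop is on the original variable of the run under its head.

It remains to define which steps lie in a cycle. All the runs considered have the fixed length $\kappa+\omega$. Within one run and at one level, record the designated factors, their constant lengths, and the values of their variables. Also record whether the current step lies outside these factors, in a non-crossing visit, or in the initial part, the cycle or the final part of a crossing. There are boundedly many possible records.

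At the outermost level, the designated factor is the whole run, and its variable has value $1$. At each deeper level, the designated factors are obtained from the records and head positions of the outer levels, by the rules of Appendix B.

Given these factors, the status of a step depends only on the side and state in which the head last entered the factor, and on the number of steps made since. This number is bounded, since the factor has bounded length and an accepting run repeats no configuration. All these data are definable by Proposition 3(1). Induction on the level shows that the records are definable, and so is the set of looping heads. ∎
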